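\documentclass[prb,twocolumn,aps,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Wick Theorem without Correlation Blocks for General Fermionic Initial States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, to any prescribed accuracy, the correlation blocks of the
generalized Wick theorem can be eliminated for every fermionic initial
state. The non-interacting Green's functions of $N$ fermions, up to a
fixed order, lie within $\eps$ of a weighted sum of only
$\mathrm{poly}(1/\eps)\log N$ standard Wick Pfaffians. The error is
uniform in all normalized orbitals, all contour times and all one-body
Hamiltonians. The total weight is independent of the size of the system,
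and no locality, clustering or weakness of the correlations is assumed.
Each term generates ordinary Feynman diagrams. We also show that for
bounded weights the logarithm is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Diagrammatic many-body theory owes its economy to the Wick
theorem,\cite{wick} by which one propagator determines all
non-interacting Green's functions $g_m$ of an uncorrelated state. The
states from which a quench, a transport experiment or a molecular
excitation starts are, however, usually correlated. For $n$ orbitals the
function $g_m$ then depends on an $m$-body density matrix with of the
order of $n^{2m}$ entries. It is natural to ask how much of the economy of
the standard theorem survives.

The exact expansion for correlated states goes back to Hall,\cite{hall}
and an alternative based on an imaginary-time track was developed by
Danielewicz\cite{dan} and Wagner.\cite{wagner} Van Leeuwen and
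Stefanucci\cite{vls} solved the Martin-Schwinger hierarchy for an
arbitrary initial state and obtained an explicit formula for $g_m$ in
terms of correlation blocks $C_2,\ldots,C_m$. These blocks are as large as
the density matrices themselves. Chakraborty, Gorantla and
Sensarma\cite{cgs} later recovered the standard Wick theorem for auxiliary
Green's functions, from which the physical ones follow by a differential
operator containing the full many-body density matrix. Gaussian
phase-space representations\cite{cd} and stochastic mean-field
theory\cite{smf} use ensembles of one-body matrices, but give no bound on
the ensemble size of the kind proved below. One can also expand the wave
function itself in Gaussian states.\cite{dk,cte} The known expansions are
exponentially long when the correlations are extensive.

Rigorous approximations by Gaussian states have been studied mostly for
energies, for instance for sparse Hamiltonians\cite{hsht} and for suitable
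interaction graphs\cite{kze} (see also Ref.~\onlinecite{negari}). The
closest result known to us that holds for all states is due to King,
Gosset, Kothari and Babbush.\cite{kgkb} They showed that, in one fixed
basis, the monomials of a given degree with expectation value above $\eps$
have a fractional covering by $\mathrm{poly}(1/\eps)$ commuting families.
A fixed basis is not enough for Green's functions. Time evolution rotates
each argument separately, and an entrywise error $\eps$ can thereby grow
to order $\eps n^m$.

In this work we go beyond these results in three respects. First, we prove
that for every state of $N$ fermions a weighted sum of $O(\log N)$
standard Wick expansions reproduces all Green's functions up to a fixed
order, to a fixed accuracy, in all bases at once. The initial data are
thereby reduced from $n^{2m}$ to $O(n^2\log N)$ numbers. Secondly, we
obtain a perturbation theory with a controlled error in which no
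correlation block appears. Thirdly, we prove a matching lower bound of
order $\log N$ and show that anomalous propagators and negative weights
are both needed.

\section{The Wick theorem with correlation blocks}

We consider fermions with a one-body Hamiltonian $H_0(t)$ and an initial
density matrix $\rho$, pure or mixed, that commutes with the parity of the
particle number. Let $\psi(f)=\int dx\,f^*(x)\psi(x)$. By a
\emph{normalized field} $\phi$ we mean an interaction-picture operator
$\psi_I(f,z)$ or $\psi_I^\dag(f,z)$ with $\|f\|\le1$ and $z$ on the
Keldysh contour $\gamma$. We study
\be
g(\phi_1\ldots\phi_{2l})=\Tr\left[\rho\,
\mathcal T_\gamma\{\phi_1\cdots\phi_{2l}\}\right].
\label{corr}
\ee
For $l$ annihilation and $l$ creation operators this is, up to a phase,
$g_l$ integrated against $2l$ orbitals. Its modulus is at most one.

The theorem of Ref.~\onlinecite{vls} reads
\begin{multline}
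g_m=|g|_m+\tilde g_m\\
+\sum_{l=1}^{m-2}\sum_{PQ}(-1)^{|P+Q|}|g|_l(P;Q')\,
\tilde g_{m-l}(\breve P;\breve Q').
\label{vls}
\end{multline}
Here $|g|_l$ is an $l\times l$ minor of the one-particle Green's function,
the breve denotes the complementary indices, and $\tilde g_l$ is the block
$C_l$ with $2l$ propagators attached. The block $C_l$ is the initial
$l$-body density matrix $\Gamma_l$ minus lower-order terms.

A state is \emph{quasi-free} if the standard Wick theorem holds, i.e., if
Eq.~(\ref{corr}) equals the Pfaffian $\Pf[g(\phi_i\phi_j)]$. We allow
anomalous contractions, as in the Nambu formalism. When they vanish the
Pfaffian reduces to a determinant.

The only property of $\rho$ that enters our bounds is
\be
D=\Tr\,\Gamma_1(1-\Gamma_1).
\ee
This number vanishes for a Slater determinant and never exceeds the mean
particle number $N$. The one-particle space may have infinite dimension.

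\section{Wick theorem without correlation blocks}

An example shows where a logarithm can come from. Take the product of
geminals
\be
|\Psi\rangle=\prod_{j=1}^{N/2}
\frac{\psi^\dag_{j1}\psi^\dag_{j2}+\psi^\dag_{j3}\psi^\dag_{j4}}{\sqrt2}
\,|0\rangle .
\label{gem}
\ee
Its block $C_2$ contains the elements
$\langle\psi^\dag_{j1}\psi^\dag_{j2}\psi_{l4}\psi_{l3}\rangle=\delta_{jl}/2$,
which form a matrix of rank $N/2$. With independent random signs
$\varsigma_j^s$, however, Hoeffding's inequality gives
$|\delta_{jl}-R^{-1}\sum_{s=1}^R\varsigma^s_j\varsigma^s_l|\le\eps$ for
all $j,l$ once $R$ is of order $\eps^{-2}\log N$. Each term has the form
of a product of two anomalous contractions. This observation uses a
special state and a special basis. The theorem needs neither.

\medskip
- {\em Theorem 1}: Let $m\ge1$ and $b_m=(6m+1)8^m$. There is a constant
$\kappa_m$, depending only on $m$, with the following property. For every
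$0<\eps\le1/2$ and every $\rho$ with $D<\infty$ there are quasi-free states
$\rho_1,\ldots,\rho_R$ and real weights $\lambda_s$, with
$\sum_s\lambda_s=1$ and
\begin{align}
\sum_s|\lambda_s|&\le\kappa_m\,\eps^{-b_m},\label{weight}\\
R&\le\kappa_m\,\eps^{-2b_m-3}\log(2+D),\label{number}
\end{align}
whose propagators $g^{(s)}$ satisfy
\be
\Big|g(\phi_1\ldots\phi_{2l})
-\sum_{s=1}^R\lambda_s\Pf\big[g^{(s)}(\phi_i\phi_j)\big]\Big|\le\eps
\label{main}
\ee
for all $l\le m$, all $H_0(t)$ and all normalized fields.
\medskip

The states and weights depend only on $\rho$, $m$ and $\eps$, so one set
serves for all external fields and all times. The bound (\ref{weight})
contains neither the number of particles nor the number of orbitals. It
limits the cancellations among the terms of Eq.~(\ref{main}) uniformly in
the size of the system.

The proof is best written with Majorana operators. Let $V$ be a real
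Euclidean space of finite dimension. Let $\chi(a)$ be Hermitian and linear
in $a\in V$, with $\{\chi(a),\chi(b)\}=2a\cdot b$. We write $\chi_i$ for
the operators of an orthonormal basis and $\Cl(U)$ for the algebra
generated by a subspace $U$. Even elements of $\Cl(U)$ commute with
$\Cl(U^\perp)$, and even states on orthogonal subspaces have a product
state.\cite{am}

Let $[a_1\ldots a_k]$ be the antisymmetrized product of the $\chi(a_i)$,
including the factor $1/k!$. For even $k$ put
\be
M(a)=i^{k/2}[a_1\ldots a_k].
\ee
By Gram-Schmidt orthogonalization, $M(a)$ is a Hermitian unitary times a
number between $0$ and $\prod_i|a_i|$. For vectors in the unit ball,
multilinearity therefore gives
\be
\|M(a)-M(a')\|\le\sum_i|a_i-a_i'| .
\label{lip}
\ee
Every real antisymmetric matrix with $\|A\|\le1$ defines a quasi-free
state\cite{bravyi} in which $M(a)$ has the mean value
$\Pf_A(a)\equiv\Pf[a_i\cdot Aa_j]$.

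A \emph{test} is a random tuple $(\xi,a_1,\ldots,a_k)$ with finitely many
values, where $\xi\in[-1,1]$ and $|a_i|\le1$. Its average is denoted by
$\E$, and the indices $1,\ldots,k$ are called slots. A \emph{pair product}
is a function
\be
P(a)=\prod_{(i,j)}a_i\cdot A_{ij}a_j ,
\ee
where the pairs form a perfect pairing of the slots and the $A_{ij}$ are
real matrices of norm at most one. The symbols $\lesssim$ and $\gtrsim$
hide positive factors that depend only on $k$ or $m$. The core of the
proof is the following statement. For even $k$ and $H=\E\,\xi M(a)$,
\be
\|H\|\ge\eps\quad\Longrightarrow\quad
|\E\,\xi P(a)|\gtrsim\eps^{\,b_{k/2}}
\label{key}
\ee
for some pair product $P$.

\medskip
- {\em Proof}: There are seven steps. Steps 1 and 2 replace two operators
by one matrix element. This is efficient only if the test uses all
directions with comparable frequency, and Steps 3--5 remove that
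restriction to obtain Eq.~(\ref{key}). Steps 6 and 7 deduce the theorem.

\medskip
{\em Step 1: an anticommutator bound.} Suppose that $a_1$ always lies in a
fixed subspace of dimension $n$. For $u\ge2$ let $Y^u$ be the operator $M$
with the slots $1$ and $u$ omitted, and put
\be
Y^u_{ij}=\E\,\xi\,a_{1i}a_{uj}Y^u,\qquad S_u=\sum_{ij}(Y^u_{ij})^2 .
\ee
We claim that
\be
\|H\|^2\lesssim n\max_u\|S_u\| .
\label{anti}
\ee
The device of splitting off one field and anticommuting the odd remainder
is borrowed from the quartic estimates of Refs.~\onlinecite{ho,chr}.

Let $\tau_i=\E\,\xi a_{1i}[a_2\ldots a_k]$ for $i=1,\ldots,n$. Up to a
phase, $H=\frac12\sum_i[\chi_i,\tau_i]$. Since $\tau_i^\dag=\pm\tau_i$,
the Cauchy-Schwarz inequality gives
$\|H\|^2\le n\|\sum_i\tau_i^\dag\tau_i\|$.

Each $\tau_i$ is a real combination of ordered monomials $\chi_J$ of odd
degree $r=k-1$. Define $\partial_j\chi_J=\chi_j\chi_J$ if $j\in J$, and
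zero otherwise. Then
\be
\sum_j(\partial_j\chi_J)^\dag\partial_j\chi_{J'}
=|J\cap J'|\,\chi_J^\dag\chi_{J'},
\ee
and $\chi_J^\dag\chi_{J'}$ has degree $2r-2|J\cap J'|$. Disjoint sets
$J,J'$ cancel in $\tau_i^\dag\tau_i$ because their monomials anticommute.
With $\Pi_d$ the projection on degree $d$, we thus have
\be
\sum_i\tau_i^\dag\tau_i=\sum_{l=1}^r\frac1l\,\Pi_{2r-2l}X,\quad
X=\sum_{ij}(\partial_j\tau_i)^\dag\partial_j\tau_i .
\ee
For $|t|\le1$ the polynomial $\sum_dt^d\,\Pi_dX$ is the average of $X$
over the automorphisms $\chi_j\to\pm\chi_j$ with independent signs of mean
$t$. Its norm is at most $\|X\|$, so interpolation at $2r+1$ points gives
$\|\Pi_dX\|\lesssim\|X\|$. Finally, $\partial_j\tau_i$ is the sum over $u$
of the $Y^u_{ij}$ with phase factors. Hence
$\|X\|\le r^2\max_u\|S_u\|$, which proves Eq.~(\ref{anti}).

\medskip
{\em Step 2: from fluctuations to mean values.} Suppose in addition that
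$\E\,a_ia_i^T\le q$ for all slots. We claim that for some $u$ and some $A$
with $\|A\|\le1$,
\be
\|\E\,\xi\,(a_1\cdot Aa_u)Y^u\|\gtrsim
\left(\frac{\|H\|^2}{nq}\right)^4 .
\label{step}
\ee
Take the $u$ that maximizes $\|S_u\|$, drop this label, and set
$v=\xi a_1a_u^T$. Primes denote an independent copy of the test, and a dot
between matrices denotes the Hilbert-Schmidt product. Then
\be
S=\tfrac12\E\E'(v\cdot v')\{Y,Y'\},\qquad \E'|v\cdot v'|\le q ,
\label{kernel}
\ee
where the bound follows from the Cauchy-Schwarz inequality. Choose a state
$\omega$ with $\omega(S)=\|S\|\equiv xq$. We have $x\le1$ and may assume
$x>0$. Put
\be
\delta=x^2/(64k^3),\qquad \nu=\lceil\delta/q\rceil .
\ee

Draw $\nu$ independent copies $(v_r,Y_r)$. Measure them in succession on
$\omega$ with the Kraus operators $K_\pm=[(1\pm Y_r)/2]^{1/2}$. Call the
outcomes $\varsigma_r=\pm1$ and the final conditional state
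$\tilde\omega$. Since $Y_r^2$ is a scalar,
$\sum_\pm\pm K_\pm XK_\pm=\frac12\{Y_r,X\}$ for every $X$. Let
$\Phi_r(X)=\sum_\pm K_\pm XK_\pm$. The average of
$\varsigma_r\tilde\omega(Y')$ over the outcomes is then
\be
\omega\big(\Phi_1\cdots\Phi_{r-1}
(\tfrac12\{Y_r,\Phi_{r+1}\cdots\Phi_\nu(Y')\})\big).
\label{seq}
\ee

The other measurements disturb this expression only slightly. Let $F$ be
the span of the vectors in all draws except the $r$th, so that
$\dim F\le k\delta/q$. The maps $\Phi$ in Eq.~(\ref{seq}) do not increase
norms and leave $\Cl(F^\perp)$ fixed. Project the vectors of $Y_r$ and
$Y'$ on $F^\perp$, remove the maps, and undo the projection. By
Eq.~(\ref{lip}), the expression (\ref{seq}) differs from
$\frac12\omega(\{Y_r,Y'\})$ by at most $2(d_r+d')$, where
$d=\sum_i|P_Fa_i|$ and $P_F$ projects on $F$. Since $F$ is independent of
both copies, $d_r$ and $d'$ have mean at most $k\sqrt{q\dim F}\le x/8$.

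Define the real matrices $Z=\sum_r\varsigma_rv_r$ and
$T=\E'\,\tilde\omega(Y')v'$. With a bar for the average over draws and
outcomes, Eq.~(\ref{kernel}) gives
\be
\overline{Z\cdot T}\ge\tfrac12\nu xq,\quad
\overline{Z\cdot Z}\le\nu+\nu(\nu-1)q\le2\nu .
\ee
Therefore some $\tilde\omega$ has
$T\cdot T\ge\nu x^2q^2/8\ge\delta x^2q/8$. For unit vectors $b,c$ we have
$|b\cdot Tc|\le\E|b\cdot a_1||c\cdot a_u|\le q$, so $A=T/q$ has norm at
most one. In the state $\tilde\omega$ the operator in Eq.~(\ref{step}) has
the mean value $T\cdot T/q\gtrsim x^4$. Equation (\ref{anti}) gives
$x\gtrsim\|H\|^2/(nq)$, and the claim follows.

\medskip
{\em Step 3: shells.} For a general test let $p=\sum_i\E\,a_ia_i^T$, so
that $\Tr\,p\le k$. All vectors lie in the range of $p$. We call the
spectral subspace of $p$ for the interval $(2^{-l-1},2^{-l}]$
\emph{level} $l$. Let $G$ be a positive integer, to be fixed in Step 4,
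and put
\be
\eta=2^{-G},\qquad K=G\lceil16k^2/\eps^2\rceil .
\ee
Divide the levels into consecutive groups of $G$ and discard every
$(K/G)$th group. For one of the $K/G$ offsets the discarded part of $p$
has trace at most $kG/K$. By Eq.~(\ref{lip}), projecting it out of all
vectors changes $H$ by at most $k\sqrt{G/K}\le\eps/4$. A pair product of
projected vectors is also a pair product of the original ones. We may thus
work with the projected test, for which $\|H\|\ge3\eps/4$.

The surviving levels form nonzero \emph{shells} $V_1,\ldots,V_L$, ordered
by decreasing eigenvalues, each with fewer than $K$ levels. Write $a^j$
and $a^{>j}$ for the components in $V_j$ and in
$V_{>j}=\bigoplus_{l>j}V_l$. Define
\begin{gather}
\alpha_j=\max_i|a_i^j|,\qquad w_j=\E\,\alpha_j^2,\nonumber\\
n_j=\dim V_j,\qquad q_j=\|p|_{V_{>j}}\| .
\end{gather}
The trace of $p$ on $V_j$ lies between $w_j$ and $kw_j$. Because of the
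gaps, $q_j$ is at most $\eta$ times the smallest eigenvalue on $V_j$.
Hence
\be
\sum_jw_j\le k,\quad n_jq_j\le k\eta w_j,\quad q_{j+1}\le q_j/2 .
\label{shell}
\ee

Let $I\neq\emptyset$ and $I'$ be disjoint sets of slots with $|I|+|I'|$
even. For any function $\xi'$ of the test with values in $[-1,1]$, define
$x_j$ by
\be
\|\E\,\xi'M(a^j_I,a^{>j}_{I'})\|=w_jx_j .
\ee
We need two facts. If $I'$ is empty, there is a pair product $P_j$ on $I$,
with matrices supported on $V_j$, such that
\be
\E\,\xi'P_j\gtrsim w_j\,(x_jK^{-|I|})^{8^{|I|/2}} .
\label{even}
\ee
If $|I|$ is odd, then
\be
x_j\lesssim K^k\eta^{\beta},\qquad \beta=\tfrac12\,8^{-k/2}.
\label{odd}
\ee

Assume first that $|I|\ge2$. Reweight the probabilities by
$\alpha_j^2/w_j$, divide the vectors $a_i^j$ by $\alpha_j$, and use the
scalar $\xi'\alpha_j^{|I|-2}$. This is a test whose operator has norm
$x_j$, and its second moments are bounded by $p/w_j$. Split the vectors of
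$I$ into levels and keep the largest of the at most $K^{|I|}$ terms.

Among the slots of $I$ take one with the smallest level index $l$. Step 2
applies to it with $q=2^{-l}/w_j$ and with $n$ the dimension of that
level, and here $nq\le2k$. This slot and a partner are replaced by a factor
$a_i\cdot Aa_u$, which we absorb in the scalar. The new norm is $\gtrsim$
the eighth power of the old one. Repeat until $I$ is exhausted.

If $I'$ is empty, this takes $|I|/2$ repetitions and yields
Eq.~(\ref{even}). The level projections and the overall sign are absorbed
in the matrices. If $|I|$ is odd, some factor joins a vector of $V_j$ to a
vector $b\in V_{>j}$. The final norm is then at most the reweighted mean
of $|P_{V_j}Ab|$, and so at most $(n_jq_j/w_j)^{1/2}\le(k\eta)^{1/2}$. As
there are at most $k/2$ repetitions, Eq.~(\ref{odd}) follows.

For $|I|=1$ we use Eq.~(\ref{anti}) without reweighting. If
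$\E\,bb^T\le q_j$, every random Hilbert-space vector $\Theta$ obeys the
Bessel inequality $\sum_l\|\E\,b_l\Theta\|^2\le q_j\E\|\Theta\|^2$.
Applying it for each component of the vector in $V_j$ gives
$\|S_u\|\le q_jw_j$. Thus
$w_j^2x_j^2\lesssim n_jq_jw_j\le k\eta w_j^2$, and Eq.~(\ref{odd}) holds
again.

\medskip
{\em Step 4: decoupling of the shells.} We show that
$|\Omega(H)|\ge\eps/2$ for some product $\Omega$ of even states on the
shells. We adapt the idea, used by Brand\~ao and Harrow,\cite{bh} that a
few measurements exhaust the information available about a small
subsystem.

Start from an even state with $|\omega(H)|\ge3\eps/4$, from the subspaces
$W_l=V_l$, and from a threshold $\theta>0$. We proceed in stages
$j=1,\ldots,L-1$. During stage $j$, $\omega$ is a random even state on
$\Cl(W_j\oplus W_{>j})$, and a bar denotes the average over this
randomness. The subspaces are never random. For a tuple $b$ of even length
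at most $k$ in the unit ball of $W_{>j}$, let $\Delta(b)$ be the norm of
the functional
\be
X\mapsto\omega(XM(b))-\omega(X)\,\omega(M(b))
\ee
on $\Cl(W_j)$.

As long as $\overline{\Delta(b)}>\theta$ for some $b$, we make the
following update. From each $W_l$ with $l>j$ remove the span of the
components of $b$. On the remaining algebra, which commutes with $M(b)$,
replace $\omega$ by
\be
\omega_\pm(X)=\frac{\omega\big(X[1\pm M(b)]\big)}{2\pi_\pm}
\ee
with probability $\pi_\pm=\frac12\omega(1\pm M(b))$. These are even states
with mean $\omega$.

On $\Cl(W_j)$ we have $\sum_\pm\pi_\pm\|\omega_\pm-\omega\|=\Delta(b)$. The
relative entropy $\mathcal S$ of this restriction with respect to the
normalized trace increases on average by
\be
\sum_\pm\pi_\pm\,\mathcal S(\omega_\pm\|\omega)\ge\tfrac12\Delta(b)^2 ,
\ee
by Pinsker's inequality. It always lies between $0$ and $n_j$. Stage $j$
therefore ends after at most $2n_j/\theta^2$ updates. We call its final
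state $\omega_j$ and pass the restriction to $W_{>j}$ on to the next
stage. The state left on $W_L$ is $\omega_L$.

An update at stage $j$ removes directions on which $p$ has trace at most
$k\sum_{l\ge j}q_l\le2kq_j$. By Eq.~(\ref{shell}) the total removed trace
is $\lesssim\eta/\theta^2$. Let $Q$ project on the final space
$\bigoplus_lW_l$. Restrict all states to this space and extend them by the
normalized trace on the removed directions. This amounts to replacing
every vector $a_i$ by $Qa_i$. Let $\sigma_j$ be the restriction of
$\omega_j$ to $V_j$, and put
\be
\Omega_j=\sigma_1\otimes\cdots\otimes\sigma_{j-1}\otimes\omega_j .
\ee
By Eq.~(\ref{lip}), $\overline{\Omega_1(H)}$ differs from the initial
value $\omega(H)$ by $\lesssim\sqrt\eta/\theta$.

Since the updates preserve conditional means, $\overline{\Omega_{j+1}}$ is
obtained from $\overline{\Omega_j}$ by replacing $\omega_j$ with the
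product of its restrictions to $V_j$ and $V_{>j}$. Split each vector in
$M(a)$ into its parts in the shells before $j$, in shell $j$, and after
$j$. Let $I$ and $I'$ be the slots of the second and third kind. The
replacement affects only terms in which both sets are nonempty and
$|I|+|I'|$ is even. The earlier shells contribute a real factor of modulus
at most one.

If $|I|$ is even, the stopping rule bounds the mean change by
$\theta\,\E\alpha_j^2=\theta w_j$. If $|I|$ is odd, the product state gives
zero. The original term is bounded by Eq.~(\ref{odd}), with the factor
from the earlier shells included in $\xi'$. Summing over $j$, we find that
$\overline{\Omega_L(H)}$ differs from the initial value by
\be
\lesssim\sqrt\eta/\theta+\theta+K^k\eta^\beta .
\ee
Choose $\theta$ to be a small multiple of $\eps$, and then $G$ to be a
large multiple of $\log(1/\eps)$, rounded up. Both multiples depend only
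on $k$. The difference is then below $\eps/4$, and $K\lesssim\eps^{-3}$.
Some realization $\Omega=\bigotimes_j\sigma_j$ has the required property.

\medskip
{\em Step 5: recombination of the shells.} In the product state,
\be
\Omega(M(a))=\sum_{\mathcal P}\pm\sum_{(j_I)}\prod_{I\in\mathcal P}
\sigma_{j_I}\big(M(a_I^{j_I})\big).
\ee
Here $\mathcal P$ runs over the partitions of the slots into even sets,
and the shells $j_I$ are distinct. Assign each shell independently and
uniformly to one set of $\mathcal P$, and put
\be
\Lambda_I=\sum_{j\ \mathrm{assigned\ to}\ I}\sigma_j\big(M(a_I^j)\big).
\ee
The sum over distinct shells equals $|\mathcal P|^{|\mathcal P|}$ times
the mean of $\prod_I\Lambda_I$. Thus
$|\E\,\xi\prod_I\Lambda_I|\gtrsim\eps$ for some partition and assignment.
Moreover $|\Lambda_I|\le1$, by the Cauchy-Schwarz inequality in two slots
of $I$.

We replace the $\Lambda_I$ by pair products, one at a time. Let $\xi'$ be
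$\xi$ times all the other factors, and let $t=|\E\,\xi'\Lambda_I|$. Then
$\sum_jw_jx_j\ge t$. Equation (\ref{even}), Jensen's inequality and
$\sum_jw_j\le k$ give
\be
\sum_j\E\,\xi'P_j\gtrsim(tK^{-|I|})^{8^{|I|/2}} .
\label{jensen}
\ee
At the cost of a constant we keep only shells whose $P_j$ share one
pairing. In each of these shells multiply the $|I|/2$ matrices by
uniformly random signs with product one, independently for different
shells. Then form the direct sums over $j$. They have norm at most one and
define a pair product whose mean over the signs is $\sum_jP_j$. Hence a
single pair product satisfies the lower bound (\ref{jensen}).

When all sets have been treated we have a pair product on all slots with
$|\E\,\xi P|\gtrsim(\eps K^{-k})^{8^{k/2}}$. Since $K\lesssim\eps^{-3}$,
this is Eq.~(\ref{key}).

\medskip
{\em Step 6: duality and sampling.} Permute the slots of a test uniformly
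at random and multiply $\xi$ by the sign of the permutation. Neither $H$
nor $\E\,\xi\Pf_A$ changes. Now $\E\,\xi P$ depends only on the
antisymmetric parts of the matrices. Up to a sign it is a symmetric
multilinear form in them, equal to $\E\,\xi\Pf_A/(k-1)!!$ when all of them
are $A$. By polarization, Eq.~(\ref{key}) holds with some $\Pf_A$,
$\|A\|\le1$, in place of $P$. Since $\|H\|\le1$, every test satisfies
\be
\|\E\,\xi M(a)\|\le\eps+B\max_{\|A\|\le1}|\E\,\xi\Pf_A(a)|
\label{dual}
\ee
with $B\lesssim\eps^{-b_{k/2}}$.

Give the alternating $k$-linear forms on $V$ the supremum norm over unit
vectors. The dual unit ball consists precisely of the functionals defined
by tests. For any state $\omega$, the form $\omega(M(a))$ is therefore
within $\eps$ of the convex hull of the forms $\pm B\,\Pf_A$. Otherwise a
separating functional would violate Eq.~(\ref{dual}).

To treat the orders $k=2,\ldots,2m$ together, choose constants with
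$\sum_{r=1}^mc_{lr}(r/m)^{l'}=\delta_{ll'}$ for $1\le l,l'\le m$. In the
combination for order $2l$ replace each $\Pf_A$ by
$\sum_rc_{lr}\Pf_{rA/m}$. This preserves order $2l$ and cancels the other
orders. Adding the results gives one combination, of total weight
$B'\lesssim\eps^{-b_m}$, that is accurate to $\eps$ at all these orders.

We shorten it by Maurey's method of random sampling. Draw $R'$ terms $A_s$
independently, with probabilities proportional to the moduli of their
weights, and give each the weight $\pm B'/R'$ with its original sign. By
symmetrization the expected additional error at each order is at most
\be
\frac{2B'}{R'}\;\overline{\sup_a\sum_s\varsigma_s\Pf_{A_s}(a)}\,,
\label{rad}
\ee
where the $\varsigma_s$ are independent random signs. No modulus is needed
because $\Pf_A(a)$ is odd in $a_1$.

We use two known inequalities. If $h$ has Euclidean Lipschitz constant
$\ell$, then for any family of vectors $y_s(a)$,\cite{maurer}
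\be
\overline{\sup_a\sum_s\varsigma_sh(y_s(a))}\le\sqrt2\,\ell\;
\overline{\sup_a\sum_{s,u}\varsigma_{su}y_{su}(a)}\,.
\ee
For $d\times d$ matrices of norm at most one,\cite{tropp}
\be
\overline{\Big\|\sum_{s=1}^{R'}\varsigma_sA_s\Big\|}\le\sqrt{2R'\log(2d)}\,.
\ee
A Pfaffian is a Lipschitz function of its entries
$a_i\cdot A_sa_j\in[-1,1]$, with $\ell\lesssim1$. The quantity (\ref{rad})
is therefore $\lesssim B'\sqrt{\log(2d)/R'}$, where $d=\dim V$. Some sample
with $R'\lesssim\eps^{-2b_m-2}\log(2d)$ thus has error $\lesssim\eps$ at
all orders. One more state, with $A=0$, makes the weights sum to one and
does not contribute at any positive order.

\medskip
{\em Step 7: return to the contour.} Call a natural orbital of $\rho$
\emph{active} if its occupation lies in $[\eps^2,1-\eps^2]$. There are at
most $2D/\eps^2$ active orbitals. Regard their span as the real space $V$,
with $\chi(f)=\psi(f)+\psi^\dag(f)$, and apply Step 6 to the restriction
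of $\rho$. If $V=0$ a single term suffices. Extend the resulting
quasi-free states by leaving the nearly empty orbitals empty and filling
the nearly full ones. These are the $\rho_s$.

The evolution under $H_0(t)$ rotates orbitals unitarily. Every
contour-ordered product of normalized fields is therefore, up to a sign,
an ordinary product of operators $\psi(f)$ and $\psi^\dag(f)$ with
$\|f\|\le1$. Split each $f$ into its active, nearly empty and nearly full
parts. Let $c$ stand for an annihilation operator of a nearly empty part
or a creation operator of a nearly full part. Then
$\Tr\,\rho\,c^\dag c\le\eps^2$.

Move all $c$ to the right and all $c^\dag$ to the left. This produces
$\lesssim1$ terms with coefficients of modulus at most one. A term that
still contains a $c$ or a $c^\dag$ has mean value at most $\eps$ in modulus
in $\rho$, and exactly zero in every $\rho_s$. The other terms are even
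products of active fields. Using $\psi(f)=[\chi(f)+i\chi(if)]/2$ and the
anticommutation relations, they are combinations of the identity and of
operators $M(a)$ with total coefficient $\lesssim1$. Step 6 applies to
these.

The error in Eq.~(\ref{main}) is therefore $\lesssim\eps$. Furthermore
$\log(2d)\lesssim\eps^{-1}\log(2+D)$. Rescaling $\eps$ by a constant gives
the theorem. $\blacksquare$

\section{Consequences for the Green's function formalism}

Let the interaction $W(t)$ be a combination of products of four normalized
fields, and let $|W(t)|_1$ be the sum of the moduli of its coefficients.
The expansion of the interacting one-particle Green's function through
order $r$ is
\begin{multline}
G^{[r]}=-i\sum_{j=0}^r\frac{(-i)^j}{j!}\int_\gamma dz_1\cdots dz_j\\
\times\Tr\big[\rho\,\mathcal T_\gamma
\{W_I(z_1)\cdots W_I(z_j)\phi_1\phi_2\}\big].
\end{multline}
The contour runs from $t_0$ to the later external time $t$ and back. We
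apply Theorem 1 with $m=2r+1$. Its error is uniform in the times and can
be integrated, so that
\be
\Big|G^{[r]}-\sum_s\lambda_sG_s^{[r]}\Big|\le
\eps\exp\Big(2\int_{t_0}^t dt'\,|W(t')|_1\Big).
\label{pert}
\ee
Here $G_s$ is the Green's function for the initial state $\rho_s$.

Each $G_s$ is generated by the ordinary Nambu diagrams on the real-time
contour. There are no correlation blocks and no imaginary track, and the
left and right self-energies of Ref.~\onlinecite{vls} are absent. For an
interacting region coupled to leads, the right side of Eq.~(\ref{pert})
does not depend on the leads, on the applied bias, or on the initial
correlations between leads and region. Equation (\ref{pert}) is a
statement at fixed order $r$. We do not claim a bound for the resummed
series.

\section{Optimality of the expansion}

We now return to the state (\ref{gem}), for which $D=N/2$, and show that
the dependence on $D$ in Eq.~(\ref{number}) cannot be improved.

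\medskip
- {\em Theorem 2}: Fix $0<\eps\le1/100$ and let $N$ be even and
sufficiently large. Suppose that Eq.~(\ref{main}) holds at $l=2$ for the
state (\ref{gem}), with quasi-free states and
$\sum_s|\lambda_s|\le\sqrt N$. Then
\be
R\ge c\,\frac{\log N}{\eps^2\log(1/\eps)}
\ee
with an absolute constant $c>0$.

\medskip
- {\em Proof}: Put
$(\phi_{j1},\ldots,\phi_{j4})=(\psi^\dag_{j1},\psi^\dag_{j2},\psi_{j4},\psi_{j3})$.
Choose one of the three pairings of four slots. Put the fields of geminal
$j$ on its first pair and those of geminal $l$ on its second. In all three
cases the exact correlator is $\delta_{jl}/2$.

For $j\ne l$ define
\be
e_{jl}=e_{lj}=\sum_s|\lambda_s|\sum_{\alpha,\beta=1}^4
|\Tr\,\rho_s\phi_{j\alpha}\phi_{l\beta}|^2 .
\ee
Since $\|\sum_ly_l\phi_{l\beta}\|=|y|$, we have
$\sum_le_{jl}\le16\sqrt N$. A greedy choice therefore gives at least
$(N/2)/(1+16\sqrt N/\eps)$ geminals with $e_{jl}\le\eps$ for every two of
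them. We keep only these.

For each pairing let $X_{jl}$ be its own contribution to the sum of
Pfaffians, with $j$ and $l$ placed as above. The matrix $X$ has rank at
most $R$. For $j\neq l$ the other two pairings contain only contractions
between the two geminals, and together they contribute at most $e_{jl}$.
Hence $|X_{jl}|\le2\eps$. For $j=l$ the three contributions add up to
$1/2$ within $\eps$, so one of them has modulus at least $1/7$. For at
least a third of the geminals it is the same one.

Restrict that matrix to these geminals, divide each row by its diagonal
entry, and take the real part. For large $N$ we obtain a real matrix of
size $n'\ge N^{1/3}$ and rank at most $2R$. Its diagonal entries equal one
and its other entries have modulus at most $\delta=14\eps$. By a theorem of
Alon,\cite{alon} any such matrix with $1/(2\sqrt{n'})\le\delta<1/4$ has
rank at least $c'\log n'/[\delta^2\log(1/\delta)]$, where $c'>0$ is
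absolute. $\blacksquare$
\medskip

Two further features of Theorem 1 are unavoidable. The first is the use of
anomalous propagators, even at fixed particle number. In the normalized
state proportional to
$(\sum_{j=1}^N\psi^\dag_{j\uparrow}\psi^\dag_{j\downarrow})^{N/2}|0\rangle$
the pseudospin is $N/2$ with zero projection. The average over $j,l$ of
$\langle\psi^\dag_{j\uparrow}\psi^\dag_{j\downarrow}
\psi_{l\downarrow}\psi_{l\uparrow}\rangle$ is therefore at least $1/4$. In
a quasi-free state without anomalous contractions this average has modulus
at most $2/N$, by the Cauchy-Schwarz inequality and $\|\Gamma_1\|\le1$.
Such states alone would require $\sum_s|\lambda_s|\ge(1/4-\eps)N/2$.

The second feature is the presence of negative weights. One geminal of
Eq.~(\ref{gem}) is a pure state of four orbitals that is not quasi-free.
It thus lies at a positive distance from the compact convex hull of the
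quasi-free states. For $m\ge4$ the correlators determine this state
completely, so positive weights fail for small $\eps$.

\section{Applications and conclusions}

For fixed order and accuracy, $O(\log N)$ standard Wick expansions suffice
for every state of $N$ fermions. With bounded weights, some states require
that many. In particular, the low-order density matrices of any state of
$n$ orbitals can be stored as $O(n^2\log N)$ numbers, from which the
matrix element between arbitrary orbitals is recovered in $O(n^2\log N)$
operations. This holds equally for open-shell molecules, superconductors
and strongly entangled states. The dual inequality (\ref{dual}) also bears
on mean-field theory. If a homogeneous Hamiltonian of fixed even degree has
a norm comparable to the sum of the moduli of its coefficients, some
quasi-free state has an energy of comparable modulus. The sparsity assumed
in Ref.~\onlinecite{hsht} is not needed for this.

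The result has clear limits. Unlike Eq.~(\ref{vls}), it is approximate and
is proved only for fermions. The error is absolute, so it does not resolve
correlators much smaller than $\eps$. The exponent $b_m$ is large, and we
have not tried to optimize it. Finally, the proof establishes the
existence of the states $\rho_s$ but gives no efficient way to find them.
An efficient construction and the optimal dependence on $\eps$ and $m$
remain open.

\end{document}
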